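\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\om}{\overline{m}}
\begin{document}
\title{Two critical masses in a no-flux-Dirichlet Keller-Segel system:\\
a short proof via steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the parabolic-elliptic system
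\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot(u\nabla v),\\[1mm]
 0=\Delta v-kv+u,
 \end{array}\right.\qquad\qquad(\star)
\]
with $k\ge0$ in a bounded domain of $\R^n$, $n\ge2$, where the flux of $u$ and the values of $v$ vanish on the boundary. Fuhrmann, Lankeit and Winkler proved that $(\star)$ has two critical masses in balls. At the first, blow-up becomes possible, and at the second it becomes unavoidable. For radial solutions the two differ precisely when $k>0$ or $n\ge3$.

\smallskip\noindent
We give a short proof of these results. One second moment inequality yields the upper bound for the second mass in strictly star-shaped domains, and also shows that blow-up above this bound occurs in finite time. The gap between the two masses follows from Schauder's fixed point theorem and an elementary estimate: in a disk with $k>0$, the radial steady states of mass at most $8\pi$ are uniformly bounded.
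\end{abstract}

\section{Introduction}

{\bf A Keller-Segel system with a Dirichlet condition for the signal.}\quad
Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary and outer normal $\nu$, and $n\ge2$ and $k\ge0$. We study
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad & x\in\Omega,\ t>0,\\[1mm]
 0=\Delta v-kv+u, & x\in\Omega,\ t>0,\\[1mm]
 \partial_\nu u-u\,\partial_\nu v=0,\quad v=0,\qquad & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
where $u_0\in C^0(\bom)$ is always nonnegative. In the cell motility model behind this problem, $u$ is a myosin density and $v$ is the stress in the cytoskeleton (\cite{BFR}, \cite{FLW}). For $k=0$, the same equations describe self-gravitating particles (\cite{biler3}, \cite{BHN}). The mass $\io u$ is conserved. Following \cite{FLW}, we say that the solution {\em blows up} if
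$\limsup_{t\nearrow\tm}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$, where $\tm\in(0,\infty]$ is its maximal existence time.

{\bf Mass thresholds for blow-up.}\quad
The quantities of interest are
\begin{align*}
 M_\star(\Omega,k)&:=\inf\big\{m>0\ \big|\ \mbox{some $u_0$ of mass $m$ leads to blow-up}\big\},\\
 M^\star(\Omega,k)&:=\inf\big\{m>0\ \big|\ \mbox{every $u_0$ of mass $m$ leads to blow-up}\big\}.
\end{align*}
If $\Omega=B_R:=B_R(0)$, then admitting only $u_0$ from the space $C^0_{rad}(\bom)$ of radial continuous functions defines $m_\star(n,R,k)$ and $m^\star(n,R,k)$ in the same way. Inclusions between the defining sets give
\begin{equation}\label{chain}
 M_\star(B_R,k)\le m_\star(n,R,k)\le m^\star(n,R,k)\le M^\star(B_R,k).
\end{equation}
The first threshold is determined by classical methods (\cite{nagai}, \cite{NSY}, \cite{biler98}, \cite{suzuki13}). The following facts are taken as known in \cite{FLW}. To keep the present account complete, we prove them in the appendix.

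{\bf Theorem A}\quad{\it
i) If $n=2$ and $\io u_0<8\pi$, then the solution of \eqref{0} is global and $u$ is bounded.

ii) Let $\Omega=B_R$. Let $m>8\pi$ if $n=2$, and $m>0$ if $n\ge3$. Then some radial $u_0$ of mass $m$ leads to blow-up in finite time.}

Together with \eqref{chain}, this shows that
\begin{equation}\label{first}
 M_\star(B_R,k)=m_\star(n,R,k)=\left\{\begin{array}{ll}8\pi\quad&\mbox{if }n=2,\\ 0&\mbox{if }n\ge3.\end{array}\right.
\end{equation}

{\bf The second critical mass. Main results.}\quad
We shall give new proofs of the three statements below, which are the main results of Fuhrmann, Lankeit and Winkler \cite{FLW}. The first is slightly strengthened here, because the argument in \cite{FLW} leaves open whether blow-up occurs at a finite or an infinite time.

\begin{theo}\label{T1}
Suppose that $0\in\Omega$ and $\gamma:=\inf_{x\in\pO}x\cdot\nu(x)>0$, and let $k\ge0$. Then every solution of \eqref{0} with $\io u_0>\frac{2n|\pO|}{\gamma}+2k|\Omega|$ blows up in finite time, and
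\begin{equation}\label{T1.1}
 0<M^\star(\Omega,k)\le\frac{2n|\pO|}{\gamma}+2k|\Omega|.
\end{equation}
If $n=2$, then moreover $M^\star(\Omega,k)\ge8\pi$.
\end{theo}

For balls, with $\omega_n:=|\partial B_1|$, this reads as follows.\footnote{Statement numbers from \cite{FLW} refer to its arXiv version. In Corollary 1.2 there, a misprint attaches the factor $k$ to the wrong summand when $n\ge3$.}

\begin{cor}\label{C}
For all $R>0$ and $k\ge0$,
\begin{align*}
 8\pi=M_\star(B_R,k)&\le M^\star(B_R,k)\le8\pi+2k\pi R^2&&\mbox{if }n=2,\\
 0=M_\star(B_R,k)&<M^\star(B_R,k)\le2n\omega_nR^{n-2}+\frac{2k\omega_nR^n}{n}&&\mbox{if }n\ge3.
\end{align*}
In particular, $M_\star(B_R,0)=M^\star(B_R,0)=8\pi$ when $n=2$.
\end{cor}

The central result decides when the two radial thresholds are different.

\begin{theo}\label{T2}
For all $n\ge2$, $R>0$ and $k\ge0$,
\begin{equation}\label{T2.1}
 M_\star(B_R,k)=m_\star(n,R,k)\le m^\star(n,R,k)\le M^\star(B_R,k).
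\end{equation}
Furthermore,
\begin{align}
 8\pi&=m_\star(2,R,0)=m^\star(2,R,0),\label{T2.2}\\
 8\pi&=m_\star(2,R,k)<m^\star(2,R,k)\qquad\mbox{if }k>0,\label{T2.3}\\
 0&=m_\star(n,R,k)<m^\star(n,R,k)\qquad\mbox{if $n\ge3$ and }k\ge0.\label{T2.4}
\end{align}
\end{theo}

To our knowledge, the proof in \cite{FLW} is the only earlier one; the recent work \cite{WW} concerns a different secondary threshold in a Neumann problem. In \cite{FLW}, the upper bound comes from showing that bounded solutions accumulate at steady states and then estimating the mass of these. The inequality \eqref{T2.4} comes from a small-data boundedness theorem. The inequality \eqref{T2.3} requires a degenerate parabolic comparison principle, two subsolutions, a lower bound for Green's function, a piecewise defined supersolution and a Bernstein-type gradient estimate.

None of these steps is used here. A lower bound for $m^\star$ asks for just one bounded solution at each smaller mass, and a steady state will do. Lemma \ref{Lcont} shows that steady states exist beyond any mass level up to which they are uniformly bounded. At the level $0$ this hypothesis is trivial, which gives \eqref{T2.4}. At the level $8\pi$ we verify it by integrating an ordinary differential equation (Lemma \ref{Lkey}), which gives \eqref{T2.3}. The longer argument in \cite{FLW} also yields boundedness for certain nonstationary data of mass above $8\pi$. That information is not part of the theorems, and we do not recover it.

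Several ideas are borrowed. Lemma \ref{Lmom} inserts the Pohozaev computation made for steady states in \cite[Lemma 3.2]{FLW} into the second moment method. By that method, Biler \cite{biler3} had obtained blow-up for large mass when $k=0$; see also \cite{BHN} for radial solutions. A continuum of radial steady states in disks was constructed in \cite{BFR}. In \cite[Section 5]{FLW}, steady states of mass above $8\pi$ are computed numerically, and their existence is deduced {\em from} Theorem \ref{T2}. Lemma \ref{Lkey} starts from the radial form of Bol's inequality and the comparison with the Liouville profile that follows from it (cf.\ \cite{suzuki92}). That a lower order term can restore compactness at mass $8\pi$ is a known principle for mean field equations (\cite{DJLW}, \cite{CL}), but we need no result from that theory.

\section{Local existence and continuation of steady states}

The definitions of the four thresholds presuppose the following standard well-posedness statement (\cite[Proposition 2.1]{FLW}; cf.\ \cite{biler92} for $k=0$). We use no other result of \cite{FLW}.

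\begin{prop}\label{Ploc}
For each nonnegative $u_0\in C^0(\bom)$, problem \eqref{0} has a unique maximal classical solution, consisting of nonnegative functions
\[
 u\in C^0(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm))\qquad\mbox{and}\qquad v\in C^{2,0}(\bom\times(0,\tm)).
\]
It conserves $\io u$, and it blows up if $\tm<\infty$.
\end{prop}

By uniqueness, radial data in a ball give radial solutions.

Let $X$ denote $C^0(\bom)$ or, if $\Omega=B_R$, either $C^0(\bom)$ or $C^0_{rad}(\bom)$, with the maximum norm $\|\cdot\|$. For $f\in X$, let $\K f$ solve $-\Delta v+kv=f$ in $\Omega$ with $v=0$ on $\pO$, and put
\[
 \Phi(f):=\frac{e^{\K f}}{\io e^{\K f}}.
\]
The operator $\K$ preserves radial symmetry and is bounded from $L^p(\Omega)$ to $W^{2,p}(\Omega)$ for $1<p<\infty$ (\cite[Theorem 9.15, Lemma 9.17]{GT}). Hence $\Phi:X\to X$ is continuous and maps bounded sets to relatively compact sets.

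We call $u\in X$ a {\em steady state of mass} $m\ge0$ if $u=m\Phi(u)$. In that case $v:=\K u$ is nonnegative and belongs to $C^1(\bom)$. Thus $u\in C^1(\bom)$, and elliptic Schauder theory gives $u,v\in C^2(\bom)$. Since $\nabla u=u\nabla v$, the pair $(u,v)$ is a time-independent solution of \eqref{0}, and so it does not blow up.

The next lemma uses the truncation familiar from the proof of the Leray-Schauder theorem (cf.\ \cite[Theorem 11.3]{GT}).

\begin{lem}\label{Lcont}
Let $m_0\ge0$, and suppose that the steady states in $X$ of mass at most $m_0$ form a bounded subset of $X$. Then there is $\om>m_0$ such that $X$ contains a steady state of each mass $m\in(0,\om)$.
\end{lem}
\proof
Fix $L>0$ such that $\|u\|<L$ for all steady states of mass at most $m_0$. There is $\om>m_0$ such that
\begin{equation}\label{sphere}
 \mbox{no steady state with $\|u\|=L$ has mass less than $\om$.}
\end{equation}
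Otherwise we would find $u_j=m_j\Phi(u_j)$ with $\|u_j\|=L$ and $0\le m_j<m_0+\frac1j$. By compactness, a subsequence would converge to a steady state of norm $L$ and mass at most $m_0$, contrary to the choice of $L$.

Given $m\in(0,\om)$, the continuous map
\[
 f\mapsto\min\Big\{m,\frac{L}{\|\Phi(f)\|}\Big\}\,\Phi(f)
\]
sends the ball $\{\|f\|\le L\}$ into a relatively compact subset of itself. By Schauder's theorem it has a fixed point $u$, which is a steady state of some mass $m'\le m$. If $m'<m$, then $\|u\|=L$, contradicting \eqref{sphere}. So $m'=m$.
\qed

The only steady state of mass $0$ is $u\equiv0$. Therefore the lemma always applies with $m_0=0$, and the two choices of $X$ give
\begin{equation}\label{pos}
 M^\star(\Omega,k)>0\qquad\mbox{and}\qquad m^\star(n,R,k)>0.
\end{equation}

\section{A second moment inequality. Proofs of Theorem \ref{T1} and of Corollary \ref{C}}

In a strictly star-shaped domain, large mass forces the second moment of every solution to decrease at a fixed rate.

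\begin{lem}\label{Lmom}
Let $\Omega$ and $\gamma$ be as in Theorem \ref{T1}, and put $m:=\io u_0$ and $A:=\frac{|\pO|}{\gamma}+\frac{k|\Omega|}{n}$. Then
\begin{equation}\label{mom}
 \frac{d}{dt}\io|x|^2u\le2nm-\frac{m^2}{A}\qquad\mbox{for all }t\in(0,\tm).
\end{equation}
\end{lem}
\proof
The no-flux condition and two integrations by parts give
\[
 \frac{d}{dt}\io|x|^2u=-2\io x\cdot(\nabla u-u\nabla v)
 =2nm-2\int_{\pO}(x\cdot\nu)u+2\io u\,x\cdot\nabla v.
\]
Since $u=kv-\Delta v$, we have Rellich's identity
\[
 2u\,x\cdot\nabla v=\nabla\cdot\Big\{\big(kv^2+|\nabla v|^2\big)x-2(x\cdot\nabla v)\nabla v\Big\}-(n-2)|\nabla v|^2-nkv^2.
\]
On $\pO$ we have $v=0$ and $\nabla v=(\partial_\nu v)\nu$, so the field in braces has normal component $-(x\cdot\nu)(\partial_\nu v)^2$. As $x\cdot\nu\ge\gamma$ and $n\ge2$, it follows that
\[
 \frac{d}{dt}\io|x|^2u\le2nm-E,\qquad\mbox{where}\quad E:=\gamma\int_{\pO}(\partial_\nu v)^2+nk\io v^2.
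\]
Finally, integrating the equation for $v$ and applying the Cauchy-Schwarz inequality, we obtain
\[
 m=-\int_{\pO}\partial_\nu v+k\io v\le\sqrt{AE}.
\]
Thus $E\ge m^2/A$, which proves \eqref{mom}.
\qed

\proofof{Theorem \ref{T1}}
If $m>2nA=\frac{2n|\pO|}{\gamma}+2k|\Omega|$, then the right side of \eqref{mom} is a negative constant. Since $\io|x|^2u\ge0$, this forces $\tm<\infty$. The lower bounds for $M^\star(\Omega,k)$ follow from \eqref{pos} and Theorem A i).
\qed

\proofof{Corollary \ref{C}}
Insert $\gamma=R$, $|\pO|=\omega_nR^{n-1}$ and $|\Omega|=\omega_nR^n/n$ in Theorem \ref{T1}, and use \eqref{first}.
\qed

\section{Radial steady states beyond mass $8\pi$. Proof of Theorem \ref{T2}}

Let $\Omega=B_R\subset\R^n$, let $u\ge0$ be radial and continuous, and let $v=\K u$. As in \cite{JL}, \cite{nagai} and \cite{FLW}, we use the cumulated densities
\[
 w(r):=\int_0^r\rho^{n-1}u(\rho)\,d\rho,\qquad z(r):=k\int_0^r\rho^{n-1}v(\rho)\,d\rho,\qquad\mu:=w(R)=\frac1{\omega_n}\io u.
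\]
They satisfy
\begin{equation}\label{wz}
 r^{n-1}v_r=z-w\qquad\mbox{and}\qquad0\le z\le k\mu Rr\qquad\mbox{for all }r\in(0,R].
\end{equation}
Indeed, the identity is the integrated equation for $v$, and $z\ge0$ because $v\ge0$. Hence $-v_r\le\mu r^{1-n}$, so that $v(r)\le\mu Rr^{1-n}$, and the upper bound for $z$ follows by integration.

We now come to the main step. In a disk, mass at most $8\pi$ implies a bound for $\int_0^R rze^v\,dr$. A sharp peak of $u$ would make $e^v$ at least of order $r^{-4}$ outside a small core, and $z$ at least of order $kr^2$. For $k>0$, the integral would then be logarithmically large.

\begin{lem}\label{Lkey}
Let $n=2$, $\Omega=B_R$ and $k>0$. Then there is $C=C(R,k)>0$ such that $u\le C$ for every radial steady state $u$ of mass at most $8\pi$.
\end{lem}
\proof
We may assume that the mass is positive, so that $u=u(R)e^v>0$ and $0<w\le\mu\le4$ on $(0,R]$. From $u_r=uv_r$, $w_r=ru$ and \eqref{wz} we get
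\[
 (r^2u)_r=(2+rv_r)\,ru=(2-w)w_r+rzu,
\]
and hence
\begin{equation}\label{bol}
 r^2u=\frac12w(4-w)+\int_0^r\rho zu\,d\rho\qquad\mbox{for all }r\in(0,R].
\end{equation}
We use this identity twice. First, take $r=R$, drop the nonnegative term $\frac12\mu(4-\mu)$, and divide by $u(R)$. This gives
\begin{equation}\label{up}
 \int_0^Rrze^v\,dr\le R^2.
\end{equation}
Second, as $z\ge0$, \eqref{bol} shows that
\[
 \Big(\frac{r^2(4-w)}{w}\Big)_r=\frac{4r}{w^2}\Big\{\frac12w(4-w)-r^2u\Big\}\le0.
\]
The quotient on the left tends to $b:=8/u(0)$ as $r\searrow0$. It is therefore at most $b$, which means that $w\ge\frac{4r^2}{r^2+b}$. Since $z\le4kRr$ by \eqref{wz}, we infer that
\begin{equation}\label{low}
 v(r)=\int_r^R\frac{w-z}{\rho}\,d\rho\ge2\ln\frac{R^2+b}{r^2+b}-4kR^2\ge2\ln\frac{a^2}{r^2+b},
 \qquad\mbox{where }a:=Re^{-kR^2}.
\end{equation}
Suppose that $b<a^2/4$. On $[0,a/2]$, \eqref{low} gives $v\ge2\ln2>1$, and thus $z\ge kr^2/2$. On $[\sqrt b,a/2]$, it also gives $e^v\ge a^4/(4r^4)$. So \eqref{up} implies
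\[
 R^2\ge\frac{ka^4}{8}\int_{\sqrt b}^{a/2}\frac{dr}{r}=\frac{ka^4}{16}\ln\frac{a^2}{4b}.
\]
Whether or not $b<a^2/4$, we conclude that
\[
 u(0)=\frac8b\le\frac{32}{a^2}\exp\Big(\frac{16R^2}{ka^4}\Big).
\]
Finally, $(\ln u)_r=v_r\le z/r\le4kR$, so that $u\le e^{4kR^2}u(0)$ on $[0,R]$.
\qed

It remains to combine this with Lemma \ref{Lcont}.

\proofof{Theorem \ref{T2}}
The relations \eqref{T2.1} and the values of $m_\star$ are contained in \eqref{chain} and \eqref{first}. Corollary \ref{C} then gives \eqref{T2.2}, and \eqref{pos} gives \eqref{T2.4}.

Let $n=2$ and $k>0$. By Lemma \ref{Lkey}, we may apply Lemma \ref{Lcont} with $X=C^0_{rad}(\bom)$ and $m_0=8\pi$. We obtain $\om>8\pi$ such that every $m\in(0,\om)$ is the mass of a radial steady state. None of these blows up, so $m^\star(2,R,k)\ge\om>8\pi$.
\qed

\section{Appendix: The first critical mass. Proof of Theorem A}

The arguments in this section are classical. Part i) follows the energy method of \cite{NSY} and \cite{biler98}, and part ii) follows the moment method of \cite{nagai}.

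We quote two inequalities for smoothly bounded $\Omega\subset\R^2$. The first is the Moser-Trudinger inequality \cite{moser} in the form
\begin{equation}\label{MT}
 \ln\io e^\varphi\le\frac1{16\pi}\io|\nabla\varphi|^2+C(\Omega)\qquad\mbox{for all }\varphi\in W_0^{1,2}(\Omega).
\end{equation}
The second concerns the Neumann heat semigroup (\cite[Lemma 1.3 (ii)]{win10}). With some $\lambda>0$,
\begin{equation}\label{heat}
 \|\nabla e^{\sigma\Delta}\psi\|_{L^{3/2}(\Omega)}\le C(\Omega)\big(1+\sigma^{-5/6}\big)e^{-\lambda\sigma}\|\psi\|_{L^1(\Omega)}
 \qquad\mbox{for all $\sigma>0$ and }\psi\in L^1(\Omega).
\end{equation}

\proofof{Theorem A i)}
We may assume that $m:=\io u_0\in(0,8\pi)$. Then $u>0$ in $\bom\times(0,\tm)$ by the strong maximum principle and Hopf's lemma. Fix $\tau\in(0,\tm)$. All constants below are independent of $t\in[\tau,\tm)$.

Since $\K$ is symmetric, $\F:=\io u\ln u-\frac12\io uv$ satisfies $\F'=-\io u|\nabla(\ln u-v)|^2\le0$. Jensen's inequality, \eqref{MT} and $\io|\nabla v|^2\le\io uv$ yield
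\[
 \io uv-\io u\ln u\le m\ln\io e^v-m\ln m\le\frac{m}{16\pi}\io uv+c_1.
\]
Hence $(\frac12-\frac m{16\pi})\io uv\le\F(\tau)+c_1$. So $\io uv$ is bounded, and $\io u\ln u$ is bounded from above. As $u\ln u\ge-1/e$, it follows that $\int_{\{u>N\}}u\le c_2/\ln N$ for all $N>1$.

Apply the embedding $W^{1,1}(\Omega)\hookrightarrow L^2(\Omega)$ to $\varphi:=(u^2-N^2)_+$. By the Cauchy-Schwarz inequality and $|\{u>N\}|\le m/N$,
\[
 \io\varphi^2\le c_3\Big(\io|\nabla\varphi|\Big)^2+c_3\Big(\io\varphi\Big)^2
 \le\frac{4c_2c_3}{\ln N}\io u|\nabla u|^2+\frac{c_3m}{N}\io\varphi^2.
\]
Fix $N$ so large that both coefficients on the right are at most $\frac12$. Then $\io\varphi^2\le\io u|\nabla u|^2$, and therefore $\io u^4\le2\io u|\nabla u|^2+2N^4|\Omega|$. Using $\partial_\nu v\le0$ on $\pO$ and $-\Delta v\le u$, we find that
\begin{align*}
 \frac{d}{dt}\io u^3&=-6\io u|\nabla u|^2+2\io\nabla u^3\cdot\nabla v
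 \le-6\io u|\nabla u|^2+2\io u^4\\
 &\le-\io u^4+6N^4|\Omega|\le-\io u^3+(1+6N^4)|\Omega|.
\end{align*}
Thus $u$ is bounded in $L^3(\Omega)$. Then $v$ is bounded in $W^{2,3}(\Omega)\hookrightarrow C^1(\bom)$, and $u\nabla v$ is bounded in $L^3(\Omega)$.

For $\psi\in C_0^\infty(\Omega)$, testing the first equation in \eqref{0} by $e^{(t-s)\Delta}\psi$ gives
\[
 \io u(\cdot,t)\psi=\io u(\cdot,\tau)\,e^{(t-\tau)\Delta}\psi+\int_\tau^t\io(u\nabla v)(\cdot,s)\cdot\nabla e^{(t-s)\Delta}\psi\,ds.
\]
By \eqref{heat} and the $L^1$ contractivity of the semigroup, the right side is at most $c_4\|\psi\|_{L^1(\Omega)}$. Hence $u\le c_4$ for $t\in[\tau,\tm)$, and Proposition \ref{Ploc} completes the proof.
\qed

\proofof{Theorem A ii)}
Let $u_0$ be radial with mass $m$. Define $w$, $z$ and $\mu=m/\omega_n$ at each time as in Section 4, and put $I(t):=\int_0^Rr^nw_r\,dr$. Integration by parts and \eqref{wz} show that
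\begin{align*}
 I'&=-n\int_0^Rr^{2n-2}(u_r-uv_r)\,dr
 \le2n(n-1)\int_0^Rr^{n-2}w_r\,dr+n\int_0^R(z-w)w_r\,dr\\
 &\le2n(n-1)\mu^{\frac2n}I^{1-\frac2n}+nkR\mu^{2-\frac1n}I^{\frac1n}-\frac n2\mu^2=:h(I).
\end{align*}
Here we used H\"older's inequality in the form $\int_0^Rr^jw_r\,dr\le\mu^{1-j/n}I^{j/n}$ for $j=n-2$ and $j=1$.

The function $h$ is continuous and nondecreasing. Its limit at $0$ is $4\mu-\mu^2$ if $n=2$, and $-\frac n2\mu^2$ if $n\ge3$. In both cases this is negative by our assumption on $m$. Choosing $u_0$ supported in a sufficiently small ball around the origin, we achieve $h(I(0))<0$. Then $I$ decreases, so $I'\le h(I(0))<0$ on $(0,\tm)$. Since $I\ge0$, we must have $\tm<\infty$.
\qed

\end{document}
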